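\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}

\newcommand{\End}{\mathop{\mathrm{End}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\ad}{\mathop{\mathrm{ad}}}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}}
\newcommand{\LIM}{\mathop{\mathrm{LIM}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\sll}{\mathfrak{sl}}

\begin{document}

\title[Root systems of compact quantum groups]
{A Cartan--Killing classification for the root systems of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We attach a root system to a compact matrix quantum group $G\subset U_N^+$
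  endowed with a split torus, whose weight lattice may be noncommutative, and we
  classify the irreducible root systems which appear. They are the classical
  ones, $A_n$ to $G_2$, and exactly two further series $A_n^+$, $BC_n^+$, which
  lie in free groups and are realized by the free orthogonal quantum groups. Two
  irreducible components either commute or are free. Nothing is assumed on the
  growth, the amenability or the fusion rules of $G$. The proof combines
  $\sll_2$-theory with the geometry of the Cayley graph of the weight lattice.
\end{abstract}

\maketitle

\section*{Introduction}

The structure theory of compact Lie groups rests on the classification of root
systems. For the compact quantum groups of Woronowicz \cite{wo1}, \cite{wo2} a
theory of this kind meets an immediate difficulty: the dual of a maximal torus is
a discrete group which has no reason to be abelian. The following works suggest
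nevertheless that roots should exist in this setting.
\begin{enumerate}
\item Banica and Vergnioux \cite{bve} introduced the diagonal group of a matrix
  quantum group. For the half-liberated group $O_n^*$ of \cite{bsp} this group is
  $\Z^{n-1}\rtimes\Z_2$. By comparison with $U_n$ they found in it a root system
  of type $A_{n-1}$ and a set of highest weights, and they proposed to look for
  root systems in general. The half-liberated case was developed further in
  \cite{bdu}.
\item Banica and Patri \cite{bpa} studied diagonal groups as maximal tori, and
  Chirvasitu \cite{chi} showed that Wang's free quantum groups $O_n^+$, $U_n^+$
  \cite{wan} are generated by their tori and their classical versions. Another
  infinitesimal approach, based on the powers of the augmentation ideal, is that
  of \cite{ffs}.
\item In the theory of pointed Hopf algebras, Cartan matrices are extracted from
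  Yetter--Drinfeld modules under finiteness assumptions on the growth or on the
  adjoint action \cite{ros}, \cite{asc}, \cite{ahs}. The root systems obtained
  there lie in abelian lattices.
\end{enumerate}

The purpose of this paper is to construct root systems inside noncommutative
weight lattices, and to find all the irreducible ones.

Let $G\subset U_N^+$ have coefficient algebra $A$, and let $\widehat L\subset G$
be a group dual subgroup, defined by an ideal $I\subset A$. The conormal module
$I/I^2$ is a bicovariant bimodule over $\C[L]$ in the sense of \cite{wo3}, and we
call roots its degrees. We say that the torus $\widehat L$ is split if $1$ is not
a root, and if the subgroup generated by the roots is orderable. The first
condition holds for any diagonal group with distinct generators. Maximal tori of
connected Lie groups are split, and so are the diagonal tori of $O_n^*$, $O_n^+$,
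$U_n^+$.

Two series of noncommutative root systems will appear. Consider the graph with
two vertices joined by $n+1$ edges, or the graph with one vertex and $n$ loops.
In the fundamental group $F_n$, take the nontrivial elements which are freely
homotopic to a cycle of length at most $2$. We call the resulting sets $A_n^+$
and $BC_n^+$, since their images in $\Z^n$ are the root systems $A_n$ and $BC_n$.

\begin{mainthm}
  Let $R\subset L$ be the set of roots of a split torus of $G\subset U_N^+$.
  \begin{enumerate}
  \item Each root has multiplicity one, and has an integer valued coroot. The
    associated reflections of $L$ preserve the character of every representation.
  \item Each irreducible component of $R$ is of one of the types
    $$A_n,\ B_n,\ C_n,\ D_n,\ E_6,\ E_7,\ E_8,\ F_4,\ G_2,\qquad
    A_n^+\ (n\geq 2),\quad BC_n^+\ (n\geq 1)$$
    and all these types occur.
  \item The subgroups generated by two distinct components either commute, or
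    generate their free product.
  \end{enumerate}
\end{mainthm}

In particular the exceptional root systems have no free analogues, and there is
no ``nilpotent'' or ``solvable'' root system between $A_n$ and $A_n^+$. The
quantum groups $O_n^*$ and $O_n^+$ have types $A_{n-1}$ and $A_{n-1}^+$.

The main point of the proof is that the reflections, although they are not group
automorphisms, are isometries of the Cayley graph of $L$, and that each coroot
can be recovered from the metric as a difference of two Busemann functions. This
gives control on the centralizers of the roots. For a noncommutative component
the coroots then define finite cuts, and a theorem of Dicks and Dunwoody
\cite{ddu} provides a tree.

Roots, coroots and reflections are constructed in Sections~1~--~3, and the
irreducible components in Section~4. The commutative components are classified in
Section~5, and the other ones in Sections~6 and 7. Section~8 contains the
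examples, and a characterization of $PU_N^+$ by its root system. In Section~9 we
extend the highest weight and growth theorems of \cite{bve} to the quantum groups
generated by their root vectors whose root system is commutative and reduced. We
do not obtain a highest weight theorem for the remaining root systems.

\section{Roots}

Throughout the paper $G\subset U_N^+$ is a closed quantum subgroup, that is, a
compact matrix quantum group of Kac type. We denote by $u$ its fundamental
representation, and by $A$ the Hopf $*$-algebra generated by the entries of $u$.
Representations are unitary and finite dimensional. Their conjugates are then
unitary as well.

By a torus of $G$ we mean a surjective morphism of Hopf $*$-algebras
$\pi:A\to\C[L]$, where $L$ is a discrete group. We put $I=\ker\pi$. Each
representation space splits into weight spaces $V=\bigoplus_{g\in L}V_g$, and we
have $V_g\otimes V'_h\subset(V\otimes V')_{gh}$. The weights of $u$ generate $L$,
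and each element of $L$ is a weight of some representation.

We always use orthonormal bases of weight vectors, so that the coefficients of a
representation satisfy $\pi(v_{ij})=\delta_{ij}g_i$. Giving to $v_{ij}$ the
bidegree $(g_i,g_j)$ defines an algebra grading $A=\bigoplus A_{g,h}$, for which
$I$ is homogeneous. Thus $M=I/I^2$ is a bigraded $\C[L]$-bimodule, with
$xM_{g,h}y=M_{xgy,xhy}$.

\begin{definition}
  An element $r\in L$ is a root if $M_{r,1}\neq0$. We denote by $R$ the set of
  roots, and by $Q$ the subgroup that they generate. The torus is called split
  if:
  \begin{enumerate}
  \item The unit of $L$ is not a root.
  \item $Q$ has a total order which is invariant under left and right translations.
  \end{enumerate}
\end{definition}

The set $R$ is stable under conjugation and, by using the involution of $A$, under
inversion. Condition (2) will only be used through the following consequence: if
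$x,y\in Q$ and $x^k=y^k$ with $k\neq0$, then $x=y$. It follows that $Q$ is torsion
free, and that for $x,y\in Q$ and $k\neq0$ we have:
\begin{equation}\label{eq:U}
  x^ky=yx^k\implies xy=yx
\end{equation}

Recall from \cite{bve} that the diagonal group is obtained by taking for $I$ the
$*$-ideal generated by the entries $u_{ij}$ with $i\neq j$.

\begin{proposition}\label{prop:diag}
  For the diagonal group, the roots are the conjugates of the elements
  $(g_ig_j^{-1})^{\pm1}$, with $i\neq j$ such that $u_{ij}\notin I^2$. In
  particular $1\notin R$ when the generators $g_i$ are pairwise distinct.
\end{proposition}

\begin{proof}
  The bimodule $M$ is generated by the classes of the off-diagonal entries
  $u_{ij}$, $u_{ij}^*$, whose bidegrees are $(g_i,g_j)$ and $(g_i^{-1},g_j^{-1})$.
\end{proof}

For instance the diagonal group $\Z_2^n$ of $O_n$ has roots of order $2$. It is
not split, in agreement with the fact that it does not come from a maximal torus.

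Here is now the precise definition of the free series.

\begin{definition}\label{def:free}
  Let $\Theta_n$ be the graph with two vertices joined by $n+1$ edges, and
  $\Omega_n$ the graph with one vertex and $n$ loops. Let the fundamental group
  $F_n$ act on the universal covering tree. Each $r\neq1$ translates a line, its
  axis, by a number of edges $\ell(r)$.
  \begin{enumerate}
  \item The set of elements $r\neq1$ with $\ell(r)\leq2$ is denoted $A_n^+$ in
    the case of $\Theta_n$, and $BC_n^+$ in the case of $\Omega_n$.
  \item For such an $r$ and two vertices $y,z$, we denote by $\langle y,z\rangle_r$
    the product of $2/\ell(r)$ with the number of edges of $[y,z]$ lying on the
    axis of $r$, counted positively in the direction of $r$.
  \end{enumerate}
\end{definition}

The conjugacy classes in these sets correspond to the reduced oriented cycles of
length at most $2$. Their homology classes are nonzero and pairwise distinct, and
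form the usual root system $A_n$, respectively $BC_n$. At $n=1$ the group is
abelian, and we have $A_1^+=A_1$ and $BC_1^+=BC_1$.

\section{Coroots}

From now on, and until the end of Section~7, we fix a split torus.

The dual $\U=A^*$ is the $*$-algebra of the families of operators, one on each
representation space, which commute with the intertwiners. The action of
$X\in\U$ on tensor products is denoted $\Delta X$, and corresponds to the form
$(a,b)\mapsto X(ab)$. All the infinite sums below are finite in each representation.

Let $p_g\in\U$ be the projection on the weight $g$. The elements
$\sum\varphi(g)p_g$ are exactly those which vanish on $I$, and we call them
functions on $L$. We say that $X$ has degree $r$ if $XV_g\subset V_{rg}$ for all
$V$, $g$. Any element of $\U$ is the sum of its homogeneous components. The next
lemma is the way in which the definition of $R$ will be used.

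\begin{lemma}\label{lem:I2}
  Assume that $\Delta X$ is a sum of tensors in each of which one leg is a
  function. Then the component of degree $1$ of $X$ is a function, and the degree
  of any other nonzero component is a root.
\end{lemma}

\begin{proof}
  The assumption gives $X(I^2)=0$, and the same holds for the components of $X$
  because $I^2$ is homogeneous. If $r\notin R$ then $M_{rg,g}=M_{r,1}g=0$ for all
  $g$, so the component of degree $r$ vanishes on $I$.
\end{proof}

A root vector of degree $r\neq1$ is an element $X$ of degree $r$ satisfying
$X(ab)=X(a)\varepsilon(b)$ for $a\in I$, $b\in A$. These vectors form the dual
space of $M_{r,1}$. For $g\in L$, choose $\tilde g\in A_{g,g}$ with
$\pi(\tilde g)=g$, and put $X^g(b)=X(\tilde gb)$. This is a root vector of degree
$g^{-1}rg$. It does not depend on $\tilde g$ since $X(I^2)=0$, and we have
$(X^g)^h=X^{gh}$.

\begin{lemma}
  A root vector $X$ of degree $r$ satisfies $X^r=X$ and:
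  \begin{equation}\label{eq:cop}
    \Delta X=X\otimes1+\sum_gp_g\otimes X^g
  \end{equation}
  Its adjoint is a root vector of degree $r^{-1}$, and $(X^*)^g=(X^g)^*$.
\end{lemma}

\begin{proof}
  Both sides of \eqref{eq:cop} agree on $a\otimes b$ for $a\in I$ and for
  $a=\tilde g$, hence everywhere. Conversely, an element of degree $r\neq1$ having
  a coproduct of this form is a root vector. This gives the last assertion.

  The space $M_{r,1}$ is spanned by coefficients $v_{ij}$ with $g_i=r$, $g_j=1$.
  The unitarity of $v$ and $\bar v$ gives $\sum_kv_{ik}v_{jk}^*=0$ and
  $\sum_kv_{jk}^*v_{ik}=0$. In $M$ these relations read $v_{ij}+rv_{ji}^*=0$ and
  $v_{ij}+v_{ji}^*r=0$. So $r$ commutes with $M_{r,1}$, and $X^r=X$.
\end{proof}

\begin{theorem}\label{thm:coroot}
  Let $r$ be a root.
  \begin{enumerate}
  \item The root vectors of degree $r$ form a line. It contains a vector $E_r$,
    unique up to a phase, such that $E_r$, $m_r=[E_r,E_r^*]$, $E_r^*$ form an
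    $\sll_2$-triple.
  \item The coroot $m_r$ is a function $L\to\Z$, with $m_r(r)=2$,
    $m_{r^{-1}}=-m_r$ and:
    \begin{equation}\label{eq:coc}
      m_r(gh)=m_r(g)+m_{g^{-1}rg}(h)
    \end{equation}
  \item For a given $g$, we have $m_r(g)\neq0$ for finitely many roots $r$ only.
  \item The map $s_r(g)=r^{-m_r(g)}g$ is an involution of $L$, and
    $\dim V_{s_r(g)}=\dim V_g$ for any representation $V$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $X$, $Y$ be root vectors of degree $r$, and $H=[X,Y^*]$. Since $X^{rg}=X^g$
  and $Y^{rg}=Y^g$, the cross terms cancel when computing $\Delta H$ from
  \eqref{eq:cop}:
  $$\Delta H=H\otimes1+\sum_gp_g\otimes H^g,\qquad H^g=[X^g,(Y^g)^*]$$
  By Lemma~\ref{lem:I2} the elements $H$, $H^g$ are functions, and we get
  $H(gh)=H(g)+H^g(h)$. In particular $H(rh)=H(r)+H(h)$, so $[H,Z]=H(r)Z$ for any
  $Z$ of degree $r$. In any representation we have therefore:
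  $$\Tr(HH^*)=\Tr([H,Y]X^*)=H(r)\Tr(YX^*)$$

  Take first $Y=X\neq0$. As $r$ has infinite order, $X$ is nilpotent in each
  representation. So $X$ is not normal, and the formula gives $H(r)>0$. We
  normalize $X=E_r$ by $H(r)=2$, and we obtain an $\sll_2$-triple.

  If the space of root vectors had dimension at least $2$, we could find $Y\neq0$
  with $[E_r,Y^*](r)=0$. The trace formula would give $[E_r^*,Y]=0$. Then $Y$
  would be a lowest weight vector of weight $2$ in a finite dimensional
  $\sll_2$-module $\End(V)$, which is impossible. This proves (1).

  Computing $H$ on $rg=g(g^{-1}rg)$ in two ways shows that $E_r^g$ is normalized
  too, and this gives \eqref{eq:coc}. If $g$ is a weight of $V$ and $m_r(g)\neq0$,
  then $E_r$ is nonzero on $V$, so $r$ is a quotient of two weights of $V$. This
  gives (3). The integrality and (4) follow by considering the $\sll_2$-module
  $\bigoplus_jV_{r^jg}$.
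\end{proof}

By \eqref{eq:coc}, if $c$ commutes with $r$ we have $m_r(cg)=m_r(c)+m_r(g)$ for all $g$.

\section{The Weyl group}

Let $\Sigma$ be the set of weights of $u\oplus\bar u$, and $d$ the associated left
invariant word metric on $L$. For $r\in R$ and $a\in\Z$ we define the affine reflection:
$$s_{r,a}(g)=r^as_r(g)=r^{a-m_r(g)}g$$
It fixes the set $\{m_r=a\}$, and it satisfies $s_{r,a}(rg)=r^{-1}s_{r,a}(g)$.

\begin{proposition}\label{prop:buse}
  The reflections have the following properties.
  \begin{enumerate}
  \item Each $s_{r,a}$ is an isometry of $L$.
  \item An isometry which fixes $r^n$ for all large $|n|$ preserves the function $m_r$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Formula \eqref{eq:coc} gives $s_r(gh)=s_r(g)s_{g^{-1}rg}(h)$, and $\Sigma$
  is stable under all the maps $s_t$. So $s_r$ preserves the edges of the Cayley graph.

  (2) By \eqref{eq:coc} and Theorem~\ref{thm:coroot} (3) the function $m_r$ is
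  Lipschitz, and so $\tau=\lim d(1,r^n)/n$ is positive. Denote by $\LIM$ the limit
  of the Ces\`aro means of a bounded sequence along a fixed free ultrafilter, and put:
  $$b(g)=\LIM\big(d(g,r^n)-d(1,r^n)\big)$$
  We have $b(r^{-1}g)=b(g)+\tau$. Since $s_r$ exchanges $r^n$ and $r^{-n}$, we obtain:
  $$\LIM\big(d(g,r^{-n})-d(g,r^n)\big)=b(s_r(g))-b(g)=\tau\,m_r(g)$$
  The left term is invariant under the isometries in the statement.
\end{proof}

Balls in $L$ are finite, so a group of isometries with one finite orbit has only
finite orbits. This applies to the group $W_g$ generated by the reflections
$s_{r,m_r(g)}$, which fixes $g$. We call $W=W_1$ the Weyl group.

We define next the Cartan integers. Assume that the roots $r$, $t$ do not commute.
By \eqref{eq:U} the conjugates $t^{-n}rt^n$ are pairwise distinct. Hence for any $g$,
\begin{equation}\label{eq:end}
  m_r(t^ng)-m_r(t^n)=m_{t^{-n}rt^n}(g)=0\qquad\text{for large }|n|.
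\end{equation}
With $g=t$ we see that $m_r(t^n)$ is eventually constant in both directions. We
denote these two constants by $m_r(t^{\pm\infty})$.

\begin{definition}
  For $r,t\in R$ we put $n(t,r)=m_r(t)$ if $r$, $t$ commute, and
  $$n(t,r)=m_r(t^{+\infty})-m_r(t^{-\infty})$$
  if they do not. We say that $r$, $t$ are linked if $n(t,r)\neq0$.
\end{definition}

By \eqref{eq:coc} and \eqref{eq:end} these numbers are invariant under simultaneous
conjugation. In both cases $n(t,r)$ is the sum of the numbers $m_{r'}(t)$, over the
conjugates $r'$ of $r$ under $\langle t\rangle$. Thus the roots linked to $t$ form
finitely many orbits under conjugation by $\langle t\rangle$.

\begin{proposition}\label{prop:nest}
  Assume that $n(r,t)=0$.
  \begin{enumerate}
  \item We have $n(t,r)=0$ as well.
  \item If $r$, $t$ do not commute, then any $g\in L$ satisfies
    $m_r(g)=m_r(t^{\pm\infty})$ or $m_t(g)=m_t(r^{\pm\infty})$.
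  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) There is $a$ such that $m_t(r^n)=a$ for large $|n|$. The reflection
  $w=s_{t,a}$ fixes these points, so it preserves $m_r$. Since $w(t^n)=t^{a-n}$
  we get $m_r(t^n)=m_r(t^{a-n})$ for all $n$, hence $n(t,r)=0$.

  (2) Put $b=m_r(t^{\pm\infty})$ and $s=s_{r,b}$. By symmetry $s$ preserves $m_t$.
  For large $n$ the pair $\{r^n,r^{b-n}\}$ is stable under $s$ and $w$, so the
  group $\langle s,w\rangle$ has finite orbits. With $k=b-m_r(g)$ and $l=a-m_t(g)$
  we compute:
  $$(ws)^2(g)=cg,\qquad c=t^{-l}r^{-k}t^lr^k$$
  The functions $m_r$, $m_t$ take the same values at $cg$ and at $g$, so
  $(ws)^{2j}(g)=c^jg$ for all $j$. Thus $c$ has finite order, so $c=1$, and
  \eqref{eq:U} gives $k=0$ or $l=0$.
\end{proof}

Assertion (2) is an exact analogue of Behrstock's inequality for subsurface
projections \cite{beh}.

\section{Irreducible components}

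Being linked is a symmetric relation, by Proposition~\ref{prop:nest}. The connected
components of the corresponding graph are called the irreducible components of
$R$. We show here that they are of two kinds.

Two roots are called proportional if they generate a cyclic group.

\begin{lemma}\label{lem:comm}
  Commuting roots behave as follows.
  \begin{enumerate}
  \item If $r_1,\ldots,r_k$ commute, the $s_{r_i}$ generate a finite reflection
    group of the lattice $\langle r_1,\ldots,r_k\rangle$. An element of this
    lattice on which all the $m_{r_i}$ vanish is trivial.
  \item If $r$, $t$ are proportional then, up to inversion and exchange, either
    $t=r$, or $t=r^2$ and $m_r=2m_t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The $m_{r_i}$ are additive on the lattice, so the $s_{r_i}$ act on it by
  linear reflections, with finite orbits. They generate therefore a finite group.
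  For an invariant scalar product, an element on which all the $m_{r_i}$ vanish is
  orthogonal to all the $r_i$.

  (2) The integers $m_r(t)$, $m_t(r)$ have product $4$, which leaves the two
  cases of the statement. If $t=r^2$ then $s_rs_t$ fixes the powers of $r$, so it
  preserves $m_r$. This reads $m_r(g)-4m_t(g)=-m_r(g)$.
\end{proof}

For a root $r$ we consider the group:
$$C_r=\{c\in Q~|~cr=rc,\ m_r(c)=0\}$$

\begin{proposition}\label{prop:two}
  An irreducible component $P$ is of one of the following kinds.
  \begin{enumerate}
  \item Commutative: an element of $Q$ which commutes with one root of $P$
    commutes with all of them. In particular the roots of $P$ pairwise commute.
  \item Noncommutative: $\langle P\rangle$ is not abelian, two roots of $P$ commute
    only if they are proportional, and the group $C=C_r$ does not depend on $r\in P$.
  \end{enumerate}
\end{proposition}

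\begin{proof}
  Assume first that any two linked roots of $P$ commute. Then each $r\in P$ is
  linked to finitely many roots. An element $c\in Q$ commuting with $r$ permutes
  these roots, so by \eqref{eq:U} it commutes with them. By connectedness we are
  in case (1).

  For the other case we use the following remark. If $z$ commutes with two roots
  $r$, $t$ which do not commute, then $m_r(z)=0$. Indeed, computing $m_r$ on
  $t^nz=zt^n$ gives $m_{t^{-n}rt^n}(z)=m_r(z)$, and \eqref{eq:end} applies.

  Now let $r$, $t$ be linked and noncommuting, and let $c\in Q$ commute with $r$.
  Then $c$ permutes the finitely many $\langle r\rangle$-orbits of roots linked to
  $r$, so an element $z=c^kr^l$ with $k\geq1$ commutes with $t$. By the remark
  $m_r(z)=m_t(z)=0$. We apply this in two situations.

  If $c\in C_r$, then $l=0$. Thus $c^k\in C_t$, and $c\in C_t$ by \eqref{eq:U}.
  By symmetry $C_r=C_t$.

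  If $c$ is a root linked to $r$, then $l\neq0$. By \eqref{eq:U} the root $c$ does
  not commute with $t$, so the remark gives $m_c(z)=0$. By Lemma~\ref{lem:comm} we
  have $z=1$, so $c$ is proportional to $r$. Hence $C_c=C_r$, and $c$ is linked to $t$.

  Thus, if $r$ is linked to a root with which it does not commute, each root $r'$
  linked to $r$ has the same property, and satisfies $C_{r'}=C_r$. This propagates
  to the whole of $P$. Finally, if $r,t\in P$ commuted without being linked, we
  would have $t\in C_r=C_t$, contradicting $m_t(t)=2$.
\end{proof}

\begin{proposition}\label{prop:pair}
  Let $P\neq P'$ be irreducible components.
  \begin{enumerate}
  \item Either $P$ commutes with $P'$, or no root of $P$ commutes with a root of $P'$.
  \item In the second case, for $r\in P$ the number $m_r(t^{\pm\infty})$ does not
    depend on $t\in P'$. We denote it by $m_r(P')$.
  \item We have $R\cap\langle P\rangle=P$.
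  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) If $t\in P'$ commutes with $r\in P$ then $t\in C_r$, so $t$ commutes with
  $P$ by Proposition~\ref{prop:two}. We conclude by exchanging $P$ and $P'$.

  (2) Let $t,t'\in P'$ be linked. There are arbitrarily large $|n|$ such that
  $m_t(t'^n)\neq m_t(r^{\pm\infty})$. For these $n$, Proposition~\ref{prop:nest}
  gives $m_r(t'^n)=m_r(t^{\pm\infty})$.

  (3) Assume that $t\in P'$ lies in $\langle P\rangle$. If $t$ commutes with $P$,
  then $m_t$ is additive on $\langle P\rangle$ and vanishes on $P$, contradicting
  $m_t(t)=2$. Otherwise, observe that conjugation by a root preserves its
  component, so $tPt^{-1}=P$. For $r\in P$ we have
  $m_t(tr^nt^{-1})=2+m_t(r^nt^{-1})$. By \eqref{eq:end} this gives
  $m_t(P)=2+m_t(P)$, which is absurd.
\end{proof}

\section{The commutative components}

If $c$ commutes with a root $r$, then $E_r^c=\chi_r(c)E_r$ for a unitary character
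$\chi_r$ of the centralizer of $r$, with $\chi_r(r)=1$. These characters are
nontrivial for the cocycle twists of Lie groups, and the main task is to show that
nothing worse can happen in rank $2$.

\begin{proposition}\label{prop:sym}
  Let $r$, $t$ be commuting roots, which are not proportional.
  \begin{enumerate}
  \item $s_r(t)$ is a root.
  \item We have $\chi_r(t)\chi_t(r)=1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We first localize at $\Lambda=\langle r,t\rangle\simeq\Z^2$. Choose
  representatives $x,y,\ldots$ for the cosets $\Lambda x$, among them $1$. For a
  representation $V$ consider the $\Lambda$-graded spaces:
  $$V^{xy}=\bigoplus_{\lambda\in\Lambda}V_{x^{-1}\lambda y}$$
  We let $E_r$, $E_t$ act on $V^{xy}$ through $E_r^x$, $E_t^x$, and the characters
  of $\Lambda$ act through the grading. We have
  $(V\otimes V')^{xz}=\bigoplus_yV^{xy}\otimes V'^{yz}$, and on each summand
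  \eqref{eq:cop} becomes $\Delta E_r=E_r\otimes1+\chi_r\otimes E_r$, and similarly
  for $t$. An operator built from these ones and their adjoints by algebraic
  operations, exponentials and passage to homogeneous components defines an element
  of $\U$, by its action on $V=\bigoplus_yV^{1y}$.

  Consider the bicharacter $\sigma(r^at^b,r^{a'}t^{b'})=\chi_r(t)^{-ba'}$, acting
  diagonally on $V^{xy}\otimes V'^{yz}$, and put $\Delta'=\sigma\Delta(\cdot)\sigma^{-1}$.
  With $\psi=\sigma(t,\cdot)$, $X=E_t\psi^{-1}$ and $\chi=\chi_t\psi^{-1}$ we have:
  $$\Delta'E_r=E_r\otimes1+1\otimes E_r,\qquad\Delta'X=X\otimes1+\chi\otimes X$$
  Here $\chi(t)=1$, so $\chi$ commutes with $X$, and $\chi(r)=\chi_r(t)\chi_t(r)$.
  The triple of $r$ integrates to an action of $SU_2$, by operators satisfying
  $\Delta'k=k\otimes k$.

  Let us call $Z$ $k$-primitive if $\Delta'Z=Z\otimes1+k\otimes Z$. Since $\sigma$
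  is diagonal with respect to the weights, Lemma~\ref{lem:I2} applies to such a $Z$
  as soon as $k$ defines a function on $L$.

  (1) The element $k=\exp(\frac\pi2(E_r-E_r^*))$ maps $V_g$ onto $V_{s_r(g)}$. So
  $k\chi k^{-1}$ is a function, and $kXk^{-1}$ is nonzero,
  $k\chi k^{-1}$-primitive, and of degree $s_r(t)$.

  (2) Assume $\chi(r)\neq1$. We can write $\chi=\chi_0\tau$, where $\chi_0$ commutes
  with $SU_2$ and $\tau\in SU_2$ is diagonal and not central. Take a sequence of
  elements $\epsilon\to1$ in $SU_2$ which do not commute with $\tau$. For each of
  them choose $k\in SU_2$ such that
  $$\delta=k\,(\tau\epsilon\tau^{-1}\epsilon^{-1})\,k^{-1}$$
  is diagonal. We may assume that $k$ converges to some $k_0$. With $l=k\epsilon$ we put:
  $$g=k\chi k^{-1},\qquad h=l\chi^{-1}l^{-1},\qquad Y=kXk^{-1},\qquad Y'=lX^*l^{-1}$$
  Then $gh=\delta$, the element $Y$ is $g$-primitive and commutes with $g$, and
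  $Y'$ is $h$-primitive and commutes with $h$. For $K=YY'-gY'g^{-1}Y$ an expansion gives:
  $$\Delta'K=K\otimes1+\delta\otimes K+\big(1-\Ad(\delta\otimes\delta)\big)(Yh\otimes Y')$$
  The last term has no component of total degree $1$, because $\delta\otimes\delta$
  commutes with the operators of that degree. So the component $Z$ of degree $1$
  of $K$ is $\delta$-primitive, and by Lemma~\ref{lem:I2} it is a function. On
  $\Lambda$ we obtain:
  $$Z(\lambda\mu)=Z(\lambda)+\delta(\lambda)Z(\mu),\qquad
  \delta(\lambda)=e^{i\eta m_r(\lambda)}$$
  Here $\eta$ is small and nonzero, so $\delta(r)\neq1$. From $\lambda r=r\lambda$
  we get $(1-\delta(r))Z(\lambda)=(1-\delta(\lambda))Z(r)$. Thus $Z$ vanishes at
  $\lambda=t^2r^{-m_r(t)}$, since $m_r(\lambda)=0$.

  We now pass to the limit, in a representation having the weight $\lambda$. The
  operator $K$ tends to $k_0[X,X^*]k_0^{-1}=k_0m_tk_0^{-1}$. Since
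  $m_t-\frac12m_t(r)m_r$ commutes with $SU_2$, the component of degree $1$ of this
  limit is of the form $m_t+c\,m_r$. Hence $m_t(\lambda)=m_r(\lambda)=0$ with
  $\lambda\neq1$, contradicting Lemma~\ref{lem:comm}.
\end{proof}

\begin{lemma}\label{lem:br}
  Let $r$, $t$ be commuting roots with $rt\neq1$ and $\chi_r(t)\chi_t(r)=1$. Then
  $$E_rE_t-\chi_r(t)E_tE_r$$
  is a root vector of degree $rt$. If $m_r(t)<0$ it is nonzero, and we have
  $\chi_{rt}=\chi_r\chi_t$ on the common centralizer of $r$ and $t$.
\end{lemma}

\begin{proof}
  The cross terms in $\Delta(E_rE_t)$ are:
  $$\sum_gE_rp_g\otimes E_t^g+\chi_r(t)\sum_gE_tp_g\otimes E_r^g$$
  They cancel with those of $\chi_r(t)\Delta(E_tE_r)$, so we obtain a coproduct of
  the form \eqref{eq:cop}. Next, with $\alpha=\chi_r(t)$, the maps
  $Y\mapsto E_rY-\alpha YE_r$ and $Y\mapsto E_r^*Y-\bar\alpha YE_r^*$ define an
  action of $\sll_2$ on each $\End(V)$, in which $E_t$ has weight $m_r(t)$. The
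  raising operator is injective on negative weights, and the result follows.
\end{proof}

\begin{theorem}\label{thm:comm}
  A commutative component is either a reduced irreducible finite root system, or
  the system $BC_1$.
\end{theorem}

\begin{proof}
  Let $P_0$ be a finite connected subset of the component $P$, containing a fixed
  root $r$. By Lemma~\ref{lem:comm} and Proposition~\ref{prop:sym}, the orbit of
  $P_0$ under its reflections is an irreducible finite root system, contained in
  $P$. Such a system is spanned by the roots which are not orthogonal to a given
  one. As $r$ is linked to finitely many roots, the rank is bounded independently
  of $P_0$. So $P$ itself is an irreducible finite root system, and by \cite{bou}
  it remains to exclude $BC_n$ with $n\geq2$.

  Assume that $r$ and $r^2$ are roots. If we had $\chi_{r^2}(r)=1$,
  Lemma~\ref{lem:br} would give $[E_r^*,E_{r^2}]\in\C E_r$, and also
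  $[E_r,E_{r^2}]=0$ since $r^3\notin R$. By the Jacobi identity we would get
  $4E_{r^2}=[m_r,E_{r^2}]=0$. Therefore $\chi_{r^2}(r)\neq1$.

  In $BC_n$ with $n\geq2$, take for $r$, $t$, $t'$ the roots $e_1$, $e_1+e_2$,
  $e_1-e_2$. Lemma~\ref{lem:br} applied to $t^{-1}$ and $r^2$ gives
  $\chi_{r^2}=\chi_t\chi_{t'}$. By Proposition~\ref{prop:sym} we obtain
  $\chi_{r^2}(r)=\chi_r(tt')^{-1}=\chi_r(r^2)^{-1}=1$, a contradiction.
\end{proof}

\section{Trees}

We turn to the noncommutative components. A cut of a graph is a set of vertices
which is joined to its complement by finitely many edges, called its boundary. We
use the following result of Dicks and Dunwoody, see Chapter~II of \cite{ddu}, in
particular Theorem~II.2.20, and also \cite{dun}.

\begin{theorem}\label{thm:dd}
  Let $Y$ be a connected locally finite graph, and $k\geq1$. There are a tree
  $T'$ with an action of $\mathrm{Aut}(Y)$, and an equivariant map $\nu$ from the
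  vertices of $Y$ to those of $T'$, with the following properties.
  \begin{enumerate}
  \item The preimages under $\nu$ of the half-trees determined by the edges of
    $T'$ are pairwise distinct cuts of $Y$.
  \item Any cut with at most $k$ boundary edges is a finite Boolean combination
    of these preimages.
  \end{enumerate}
\end{theorem}

Let $P$ be a noncommutative component, and $P_0\subset P$ a finite connected
subset such that $\Lambda=\langle P_0\rangle$ is not abelian. We put
$R_\Lambda=R\cap\Lambda$, which is contained in $P$ by Proposition~\ref{prop:pair}.
The subgroup $D=C\cap\Lambda$ is central in $\Lambda$, and we put
$\bar\Lambda=\Lambda/D$.

\begin{lemma}\label{lem:tree}
  The group $\bar\Lambda$ acts on a tree $T$ in such a way that:
  \begin{enumerate}
  \item Each $r\in R_\Lambda$ is hyperbolic, and $T$ is the union of the axes.
  \item There is a $\Lambda$-equivariant map $p:L\to T$ with $m_r=x_r\circ p$ for
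    $r\in R_\Lambda$. Here $x_r:T\to\R$ is the projection on the axis of $r$,
    followed by an affine coordinate which $r$ increases by $2$.
  \item Two roots of $R_\Lambda$ are linked if and only if their axes share a
    segment, and any two axes are joined by a chain of such overlaps.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $\rho$ such that $d(1,r)\leq\rho$ for $r\in P_0$. Let $Y$ be the graph on
  $\bar\Lambda$ whose edges are the images of the pairs $(g,h)$ in $\Lambda$ with
  $d(g,h)\leq\rho$. It is connected and locally finite. For $r\in R_\Lambda$ the
  function $m_r$ is defined on $Y$, and the reflections $s_{r,a}$ act on $Y$.

  We claim that $\{m_r>0\}$ is a cut. For a boundary edge $(g,gh)$ we have
  $m_{g^{-1}rg}(h)\neq0$, with $h$ in a finite ball. This leaves finitely many
  possibilities for $g^{-1}rg$, and finitely many for $m_r(g)$. These two data
  determine $g$ modulo $C_r\cap\Lambda=D$, which proves the claim.

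  Since $m_r$ is not constant on $\Lambda$, some conjugate of $r$ in $\Lambda$ has
  a coroot which does not vanish on $P_0$. So $R_\Lambda$ consists of finitely many
  conjugacy classes. We apply Theorem~\ref{thm:dd}, with $k$ large enough for the
  cuts of a set of representatives.

  Let $r$ be a representative. Any cut contains either all or none of the vertices
  $r^n$ with $n\gg0$, and the same holds for $n\ll0$. The cut $\{m_r>0\}$ separates
  these two rays, so some edge of $T'$ does so as well. The translates of this edge
  under $\langle r\rangle$ are pairwise distinct, and they all separate the two
  rays. Hence the orbit $\nu(r^n)$ is unbounded, and $r$ is hyperbolic.

  For $r\in R_\Lambda$, the map $s_r$ conjugates $r$ into $r^{-1}$, so it acts on
  the axis as a reflection. We put the origin of $x_r$ at its fixed point, and we
  have then $x_r\circ s_{r,a}=2a-x_r$ on $T'$.

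  For $g\in L$, the reflections $s_{r,m_r(g)}$ with $r\in R_\Lambda$ generate a
  subgroup of $W_g$. It has finite orbits on $Y$, hence on the cuts of $Y$, hence
  on the edges of $T'$. So it fixes a point $p'(g)$ of $T'$, and we have
  $x_r(p'(g))=m_r(g)$ for all $r$. Left multiplication by $\lambda\in\Lambda$
  conjugates the group attached to $g$ into the one attached to $\lambda g$, so we
  can choose $p'$ equivariant.

  If $r$, $t$ do not commute, $n(t,r)$ is now the variation of $x_r$ along the
  axis of $t$. If they commute they are proportional, and have the same axis. So
  linked roots are those whose axes share a segment. The conjugates of $P_0$ in
  $\Lambda$ form a connected set of roots, because $r\in P_0\cap rP_0r^{-1}$ for
  $r\in P_0$. The union $T$ of their axes is therefore an invariant subtree, and it
  contains all the axes. We take for $p$ the projection of $p'$ on $T$.
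\end{proof}

From now on the vertices of $T$ are its branch points, and the edges are the
segments between consecutive branch points. We put $o=p(1)$.

\begin{proposition}\label{prop:quot}
  The tree $T$ has the following properties.
  \begin{enumerate}
  \item Each $r\in R_\Lambda$ has translation length $\ell(r)\in\{1,2\}$. The
    function $x_r$ is integral on vertices, and increases by $2/\ell(r)$ along
    each edge of the axis.
  \item For two edges at a vertex $v$, write $a\sim b$ if they lie on the axis of
    a same root. This defines a connected graph on the edges at $v$.
  \item $\bar\Lambda$ acts freely, with quotient $\Theta_n$ or $\Omega_n$ for
    some $n\geq2$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Noncommuting roots have different axes, so $T$ is not a line, and each axis
  contains a branch point. The convex hull of $\Lambda o$ is an invariant subtree,
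  so it equals $T$. Thus each branch leaving the axis of $r$ contains a point
  $p(g)$, and is attached at the integer coordinate $m_r(g)$. The coordinates of
  the branch points form a nonempty subset of $\Z$, stable under translation by
  $2$. This subset is $\Z$ or a parity class.

  (2) A partition of the edges at $v$ with no relation between the two parts would
  divide $T$ into two subtrees meeting at $v$, with each axis contained in one of
  them. This contradicts Lemma~\ref{lem:tree} (3).

  (3) We first show that $T$ is locally finite. An edge is contained in a segment
  $[p(g),p(h)]$, and any root whose axis contains it satisfies $m_r(g)\neq m_r(h)$.
  So there are finitely many such roots, and the graph in (2) is locally finite.
  If $v\neq o$, remove from this graph the edge of $T$ which points towards $o$.
  Finitely many connected pieces remain. If $a\sim b$ in such a piece, through a
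  root $r$, then $x_r(v)=x_r(o)=0$, and so $s_r$ exchanges the directions $a$ and
  $b$ in $T'$. Since the $s_r$ generate a group with finite orbits on the edges of
  $T'$, each piece is finite.

  Now assume that $\lambda\in\Lambda$ fixes a point of $T$. It permutes the
  finitely many roots whose axis contains that point, so by \eqref{eq:U} it
  commutes with one of them, $r$. Then $\lambda$ translates the axis of $r$ by
  $m_r(\lambda)$. Thus $m_r(\lambda)=0$, and $\lambda\in D$.

  Finally, if $a\sim b$ then by (1) the other endpoints of $a$ and $b$ are in the
  same orbit. By (2), any two vertices at even distance are in the same orbit. So
  the quotient graph has one vertex, or two vertices and no loops. Its degrees are
  finite, and at least $3$.
\end{proof}

\section{The free components}

At this point $R_\Lambda$ is mapped into $A_n^+$ or $BC_n^+$. It remains to show
that it fills this set, and that $D$ is trivial. Both facts follow from an
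analogue of the classical theorem on root strings.

\begin{lemma}\label{lem:string}
  Let $r$, $t$ be noncommuting roots with $n(t,r)=-k<0$. Then $tr^j$ is a root for
  $0\leq j\leq k$.
\end{lemma}

\begin{proof}
  We apply Section~6 with $P_0=\{r,t\}$. The group $\bar\Lambda$ is free of rank
  at least $2$, and has two generators. So $\Lambda=\bar\Lambda$ is freely
  generated by $r$, $t$. The cycles of $r$, $t$ in the quotient graph have an edge
  in common, and form a basis of the homology. In $\Theta_2$ they are two different
  cycles, and in $\Omega_2$ they are a loop and a cycle through both loops. So the
  axes share exactly one edge, which they cross in opposite directions, and
  $k=2/\ell(r)$. Written as edge paths based at a suitable end of this edge, the
  pair $(t,r)$ is of one of the forms:
  $$(e_1e_2^{-1},e_2e_3^{-1})\ \text{ in }\Theta_2,\qquad
  (e_1e_2^{-1},e_2)\ \text{ or }\ (e_2^{-1},e_2e_1)\ \text{ in }\Omega_2$$
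  In each case $\ell(tr^j)\leq2$ for $0\leq j\leq k$. Recall that the elements with
  $\ell\leq2$ are determined up to conjugacy by their homology class. So it is
  enough to find a root in $\Lambda$ which is homologous to $tr^j$.

  The centralizers of $r$, $t$ in $\Lambda$ are $\langle r\rangle$,
  $\langle t\rangle$. We can therefore form the following sums of root vectors of
  pairwise distinct degrees:
  $$\mathbf E_r=\sum_{g\in\langle r\rangle\backslash\Lambda}E_r^g,\qquad
  \mathbf E_t=\sum_{g\in\langle t\rangle\backslash\Lambda}E_t^g$$
  Consider the elements $X\in\U$ whose components have their degrees in $\Lambda$,
  and which satisfy $\Delta X=X\otimes1+\sum p_g\otimes X_g$ with $X_g$ depending
  only on $\Lambda g$. For two such elements, $X\otimes1$ commutes with
  $\sum p_g\otimes Y_g$. So they form a Lie algebra, which is stable under adjoints
  and contains $\mathbf E_r$, $\mathbf E_t$, and to which Lemma~\ref{lem:I2} applies.

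  The degrees occurring in $[\mathbf E_r,\mathbf E_r^*]$ are homologous to zero,
  so they are not roots. Hence this bracket reduces to its component of degree $1$,
  namely $\mu=\sum m_{r'}$, where $r'$ ranges over the conjugates of $r$ in
  $\Lambda$. By \eqref{eq:coc} we have $\mu(\lambda g)=\mu(\lambda)+\mu(g)$ for
  $\lambda\in\Lambda$. By Lemma~\ref{lem:tree} (2), $\mu(\lambda)$ is $2/\ell(r)$
  times the scalar product of the cycles of $\lambda$ and $r$, the edges of the
  quotient graph being orthonormal. So $\mu(r)=2$ and $\mu(t)=-k$.

  Thus $\mathbf E_r$, $\mu$, $\mathbf E_r^*$ form an $\sll_2$-triple, for which
  $\mathbf E_t$ has weight $-k$. It follows that
  $(\ad\mathbf E_r)^j\mathbf E_t\neq0$ for $j\leq k$. The degree of a nonzero
  component of this element is the root that we need.
\end{proof}

\begin{theorem}\label{thm:free}
  A noncommutative component $P$ is of type $A_n^+$ or $BC_n^+$, with $n\geq2$.
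  More precisely:
  \begin{enumerate}
  \item There is an isomorphism $\langle P\rangle\simeq F_n$ which maps $P$ onto
    $A_n^+$ or $BC_n^+$.
  \item There is an equivariant map $p$ from $L$ to the vertices of the
    corresponding tree, such that $m_r(g)=\langle p(1),p(g)\rangle_r$ for
    $r\in P$, $g\in L$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We work first with a subset $P_0$ as in Section~6. Two roots with the same image
  in $\bar\Lambda$ commute, so they are proportional, so they are equal. Thus we
  can regard $R_\Lambda$ as a subset of $\bar\Lambda$.

  Fix a vertex $v$. For an edge $a$ at $v$, denote by $v_a$ its other endpoint. For
  $a\neq b$ let $r_{ab}\in\bar\Lambda$ be the element which maps $v_b$ to $v_a$. Its
  axis passes through $v_b$, $v$, $v_a$, in this order. Write $a\approx b$ if $a=b$
  or if $r_{ab}$ is a root. For distinct $a$, $b$, $c$ the axes of $r_{ab}$ and
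  $r_{bc}$ are different, and they cross $b$ in opposite directions. Since
  $r_{ab}r_{bc}=r_{ac}$, Lemma~\ref{lem:string} shows that $\approx$ is an
  equivalence relation.

  In the case of $\Theta_n$ all the roots have length $2$, so $a\sim b$ implies
  $a\approx b$. By Proposition~\ref{prop:quot} (2) all the $r_{ab}$ are roots.

  In the case of $\Omega_n$, let $g_a$ be the element which maps $v$ to $v_a$, and
  define $\bar a$ by $g_{\bar a}=g_a^{-1}$. We have $r_{ab}=g_ag_b^{-1}$. Since the
  roots generate a group which is transitive on the vertices, one of them has
  length $1$, and so some $g_b$ is a root. Assume that $g_b$ is a root, and that
  $a\sim b$ with $a\neq\bar b$. Then $r_{ab}$ is a root, and $n(r_{ab},g_b)\leq-2$.
  By Lemma~\ref{lem:string} the following elements are roots:
  $$r_{ab}g_b=g_a,\qquad r_{ab}g_b^2=r_{a\bar b}$$
  By connectedness all the $g_a$ are roots. Also, for each $b$ one of the edges
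  $b$, $\bar b$ is related by $\sim$ to a third edge $a$, and we have just seen
  that $b\approx a\approx\bar b$. So $\sim$ implies $\approx$ in this case too,
  and all the $r_{ab}$ are roots.

  Any nontrivial element with $\ell\leq2$ is conjugate to some $r_{ab}$ or $g_a$.
  So $R_\Lambda$ is mapped bijectively onto $A_n^+$ or $BC_n^+$.

  By Lemmas~\ref{lem:string} and \ref{lem:comm} (2), the relations
  $r_{ab}r_{bc}=r_{ac}$ and $r_{ab}g_b=g_a$ hold between the roots themselves, in
  $\Lambda$. Let $\Lambda'\subset\Lambda$ be generated by the $n$ roots $r_{ab}$
  with $b$ fixed, respectively by one root $g_a$ for each loop. Then $\Lambda'$ is
  mapped isomorphically onto $\bar\Lambda$, so $\Lambda=\Lambda'\times D$. Since
  $\Lambda'$ contains all the roots $r_{ab}$, $g_a$ and their conjugates, we get $D=\{1\}$.

  We also see that $\Lambda$ is generated by the roots whose axis contains a given
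  edge. Hence $\Lambda$ is generated by roots linked to any given $r\in P_0$. As
  $P_0$ is arbitrary, $\langle P\rangle$ is generated by the roots linked to $r$.
  These form finitely many $\langle r\rangle$-orbits, so we can choose $P_0$ with
  $\Lambda=\langle P\rangle$. This proves (1).

  Finally, each edge lies on the axis of a root of length $2$, for which $x_r$ is
  not integral inside the edge. So the points $p(g)$ are vertices, and (2) follows
  from Lemma~\ref{lem:tree} and Proposition~\ref{prop:quot}.
\end{proof}

We can now describe the relative position of two components.

\begin{theorem}\label{thm:pp}
  If two distinct components $P$, $P'$ do not commute, then $\langle P\rangle$ and
  $\langle P'\rangle$ generate their free product.
\end{theorem}

\begin{proof}
  Let $X$ be the set of $g\in L$ such that $m_r(g)\neq m_r(P')$ for some $r\in P$,
  and define $X'$ symmetrically. These sets are nonempty, and they are disjoint by
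  Proposition~\ref{prop:nest}. For $1\neq\lambda\in\langle P\rangle$ and $g\in L$,
  there is $r\in P$ with $m_r(\lambda g)\neq m_r(g)$. This follows from
  Lemma~\ref{lem:comm} if $P$ is commutative, and from Theorem~\ref{thm:free} if it
  is not. Hence $\lambda X'\subset X$. The symmetric inclusion holds as well, and
  the ping-pong lemma applies.
\end{proof}

\begin{corollary}\label{cor:tits}
  Either $Q$ is abelian, or it contains a free group of rank $2$.
\end{corollary}

\begin{proof}
  This follows from Theorems~\ref{thm:free} and \ref{thm:pp}.
\end{proof}

\section{Examples}

The next result shows that all the types occur. Together with
Theorems~\ref{thm:coroot}, \ref{thm:comm}, \ref{thm:free} and \ref{thm:pp}, it
completes the proof of the theorem in the introduction.

\begin{proposition}
  The following tori are split, with root systems as indicated.
  \begin{enumerate}
  \item A maximal torus of a compact connected Lie group: the usual root system.
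  \item The diagonal torus of $O_n^*$: type $A_{n-1}$.
  \item The diagonal torus of $O_n^+$, with $L=\Z_2^{*n}$: type $A_{n-1}^+$.
  \item A torus of $O_{2n+1}^+$ with $L=F_n$: type $BC_n^+$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Here $I/I^2$ is the module of sections of the conormal bundle of the torus.

  (2), (3) For $i\neq j$ there is a derivation at the unit of $SO_n$ which does not
  vanish on $u_{ij}$, and so $u_{ij}\notin I^2$. By Proposition~\ref{prop:diag} the
  roots are the conjugates of the $g_ig_j$. For $O_n^*$ the diagonal group is
  computed in \cite{bve}, and we obtain the elements $e_i-e_j$ of its subgroup
  $\Z^{n-1}$, which form the root system defined there. For $O_n^+$ we obtain the
  elements of translation length $2$ in the Cayley tree, inside the free group of
  words of even length. Free groups and free abelian groups are orderable. In both
  cases only the roots $g_ig_j$ act on $u$, by multiples of matrix units. So
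  $m_{g_ig_j}(g_k)=\delta_{ik}-\delta_{jk}$, the other coroots vanish on the
  generators, and \eqref{eq:coc} gives the coroots of $A_{n-1}$, respectively $A_{n-1}^+$.

  (4) Use a basis $e_{-n},\ldots,e_n$ in which the fixed vector of $u\otimes u$ is
  $\xi=\sum e_i\otimes e_{-i}$. Put $\pi(u_{ij})=\delta_{ij}g_i$, where
  $g_1,\ldots,g_n$ are the generators of $F_n$, $g_{-i}=g_i^{-1}$ and $g_0=1$. The
  ideal $I$ is generated by the off-diagonal entries and by $u_{00}-1$. This last
  element lies in $I^2$, because both $u_{00}^2-1$ and $(u_{00}-1)^2$ do. So the
  roots are among the conjugates of the $g_ig_j^{-1}$ with $i\neq j$, which form
  $BC_n^+$.

  For $j\neq-i$ we have $u_{ij}\notin I^2$, by using $SO_{2n+1}$ as above. For
  $j=-i$, let $\theta$ be the character of $L$ equal to $-1$ on the generators, and
  $X$ the matrix unit of indices $(i,-i)$. The operator $X\otimes1+\theta\otimes X$
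  and its adjoint both vanish on $\xi$. The algebra $A$ is presented by the
  relations making $\xi$ and $\xi^*$ intertwiners, so $X$ extends to a functional
  with $X(ab)=X(a)\varepsilon(b)+\theta(a)X(b)$. It vanishes on $I^2$, but not on
  $u_{i,-i}$. The coroots are computed on the generators as before.
\end{proof}

The Weyl group of a free component is very large, and this has a strong effect on
the characters.

\begin{proposition}\label{prop:rad}
  Let $P$ be a noncommutative component. Then $p$ maps the orbit of $g\in L$ under
  the reflections $s_r$, $r\in P$, bijectively onto the sphere of center $o$
  through $p(g)$. In particular the weight multiplicities of any representation are
  radial functions on each coset $\langle P\rangle g$.
\end{proposition}

\begin{proof}
  The map $p$ is injective on the coset, and $p(s_r(g))=r^{-m_r(g)}p(g)$ is at the
  same distance from $o$ as $p(g)$. Let $y\neq p(g)$ be on the sphere, and assume
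  that the segments $[o,p(g)]$ and $[o,y]$ separate at $v$, along the edges $a$ and
  $b$. For $r=r_{ab}$, the segment $[o,p(s_r(g))]$ contains $b$. We conclude by
  induction on the distance from $v$ to $y$.
\end{proof}

As a consequence, the root system recognizes the free quantum groups. Recall that
the projective version $PG$ is defined by the coefficients of $u\otimes\bar u$.

\begin{theorem}
  Let $N\geq3$. If a split torus of $G\subset U_N^+$ has a component of type
  $A_{N-1}^+$, then $PG=PU_N^+$.
\end{theorem}

\begin{proof}
  By \eqref{eq:coc}, after conjugating the component $P$ we can assume that one of
  its coroots is nonzero on a weight of $u$. The sphere of radius $k$ has
  $N(N-1)^{k-1}$ points. So by Proposition~\ref{prop:rad} the weights $g_a$ of $u$
  correspond bijectively to the $N$ edges at $o$, and $g_ag_b^{-1}=r_{ab}$.

  Form the sums $\mathbf E_{r_{ab}}$ as in Lemma~\ref{lem:string}, with
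  $\Lambda=\langle P\rangle$. On $u$ such a sum acts by a nonzero multiple $X$ of
  the matrix unit of indices $(a,b)$. In $(u\otimes\bar u)^{\otimes k}$ the partial
  products of weights lie alternately in $\Lambda g_a$ and in $\Lambda$. So by
  \eqref{eq:cop} our element acts there as a sum over the legs, of $X$ on the legs
  $u$ and of a fixed matrix $X'$ on the legs $\bar u$. Since it vanishes on the
  canonical fixed vector of $u\otimes\bar u$, we have $X'=-X^t$.

  It follows that a $G$-fixed vector of $(u\otimes\bar u)^{\otimes k}$ is fixed by
  $U_N$. It is also fixed by the diagonal torus $\widehat{F_N}$ of $U_N^+$, because
  the $r_{ab}$ with $b$ fixed are free. By \cite{chi} these two subgroups
  topologically generate $U_N^+$, which means that the vector is fixed by $U_N^+$.
  The result follows by Tannakian duality \cite{wo2}.
\end{proof}

\section{Highest weights and growth}

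We end with the commutative side of the classification, which contains $O_n^*$.

\begin{definition}
  A quantum group with a split torus is generated by its root vectors if any
  linear map between representations which preserves the weights and commutes with
  the $E_r$ is an intertwiner.
\end{definition}

In general these maps form a tensor $*$-category, by \eqref{eq:cop}. According to
\cite{wo2} they define a subgroup $\widehat L\subset G^0\subset G$. It has the
same roots as $G$, and is generated by its root vectors.

Assume that $Q$ is abelian and that $R$ has no component $BC_1$. We choose simple
roots $r_i$ in each component, and we call $g\in L$ dominant if $m_{r_i}(g)\geq0$
for all $i$. We write $g\geq h$ if $gh^{-1}$ is a product of simple roots.

\begin{theorem}\label{thm:hw}
  Under these assumptions, if $G$ is generated by its root vectors:
  \begin{enumerate}
  \item Each irreducible representation has a greatest weight, and this gives a
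    bijection between the irreducible representations and the dominant elements of $L$.
  \item The weight multiplicities are those of the corresponding module over the
    Lie algebra $\mathfrak g$ with root system $R$.
  \item The characters identify the representation ring with $\Z[L]^W$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Here $\mathfrak g$ is the direct sum of the simple Lie algebras attached to the
  components. By Lemma~\ref{lem:comm} the simple roots form a basis of $Q$. By
  Proposition~\ref{prop:sym} there is a unitary bicharacter $\sigma$ of $Q$ with:
  $$\sigma(r_i,r_i)=1,\qquad\sigma(r_i,r_j)\sigma(r_j,r_i)^{-1}=\chi_{r_i}(r_j)$$
  Choose representatives $x$ for the cosets of $Q$, among them $1$. Define
  functions by $\varphi_i(qx)=\sigma(r_i,q)^{-1}$, and put $e_i=E_{r_i}\varphi_i$.
  Since $r_ir_j^{-1}\notin R$, Lemma~\ref{lem:br} gives the Chevalley relations:
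  $$[e_i,e_j^*]=\delta_{ij}m_{r_i},\qquad[m_{r_i},e_j]=m_{r_i}(r_j)e_j$$
  In finite dimension the Serre relations follow, so each representation is a
  $\mathfrak g$-module. By iterating Lemma~\ref{lem:br}, each $E_r$ is the product
  of a function with a root vector of $\mathfrak g$. On a given coset of $Q$, a
  weight is determined by the values of the coroots. So an irreducible
  representation of $G$ has its weights in a single coset, and is an irreducible
  $\mathfrak g$-module. It has a greatest weight, which is dominant and determines it.

  It remains to see that each dominant $g$ occurs. Let $U$ be a representation
  with weights in $Q$. On $U_q\otimes V_{q'x}$, formula \eqref{eq:cop} shows that
  $e_i$ acts by:
  $$\sigma(r_i,q')^{-1}e_i\otimes1+\sigma(q,r_i)^{-1}\,1\otimes e_i$$
  After conjugation by the diagonal operator $\sigma(q,q')$, this is the usual
  tensor product of $\mathfrak g$-modules. If $U$ is irreducible and has a root of
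  the component $P$ among its weights, then $U\otimes\bar U$ contains the adjoint
  module of the corresponding simple factor. By taking tensor products and
  submodules, we see that all the $\mathfrak g$-modules with weights in the root
  lattice come from representations with weights in $Q$.

  Now let $V$ be an irreducible representation having the weight $g$, and $V(g)$
  the $\mathfrak g$-module with highest weight $(m_{r_i}(g))_i$. The module
  $V(g)\otimes V^*$ has its weights in the root lattice, so it comes from such a
  representation $U$. Then $U\otimes V$ has its weights in $Qg$, and contains
  $V(g)$. This proves (1) and (2). Each $W$-orbit contains exactly one dominant
  element, so (3) follows by triangularity.
\end{proof}

The growth sequence of the dual of $G$ is $b_k=\sum\dim(V)^2$, the sum being over
the irreducible representations of length $l(V)\leq k$, that is, contained in
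$(1\oplus u\oplus\bar u)^{\otimes k}$.

\begin{corollary}
  Assume that $G$ is generated by its root vectors, that $R$ has no component
  $BC_1$, and that $L$ has polynomial growth with exponent $e$. Then $R$ is finite,
  and the dual of $G$ has polynomial growth with exponent $e+|R|$.
\end{corollary}

\begin{proof}
  The group $L$ is virtually nilpotent \cite{gro}. So $Q$ is finitely generated,
  and it is abelian by Corollary~\ref{cor:tits}. Thus $R$ is finite, and
  Theorem~\ref{thm:hw} applies.

  With $|g|=d(1,g)$ we have $|g|\leq l(V(g))$. Conversely, in the last proof we can
  take $l(V)\leq|g|$. The highest weights of $U$ are then of size $O(|g|)$, and the
  dominant elements of $Q$ form a finitely generated monoid, so $l(V(g))=O(|g|)$.
  The coroots are Lipschitz, so Weyl's dimension formula gives $b_k=O(k^{e+|R|})$.
  For the lower bound, let $\omega$ be the product of the positive roots. For a
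  suitable integer $c$, all the elements $\omega^{ck}g$ with $|g|\leq k$ satisfy
  $m_r\geq k$ for each positive root $r$. They have length $O(k)$, and each of them
  contributes at least a constant times $k^{|R|}$.
\end{proof}

For the data of $O_n^*$ we have $e=n-1$ and $|R|=n(n-1)$, and the formula gives the
exponent $n^2-1$ found in \cite{bve}.

\bigskip

Three questions are left open. The first is whether Theorem~\ref{thm:hw} (3) holds
for all the root systems in our list, which would be the next step towards a
classification of the quantum groups themselves. The second is whether the
orderability of $Q$ follows from the absence of roots of finite order. The third
concerns the quantum groups which are not of Kac type. There the relation $X^r=X$
fails, and one expects quantized $\sll_2$-triples in place of those of Section~2.

\end{document}
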